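\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{oss}[theorem]{Remark}
\newtheorem{exm}[theorem]{Example}

\newcommand{\M}{\mathfrak M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\p}{\mathfrak p}
\newcommand{\nil}{\mathfrak n}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Chow ring of rational curves with at most $e$ nodes]{On the Chow ring of the stack of rational curves with at most $e$ nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $e\ge1$, the rational Chow ring of the stack of nodal curves of genus $0$ with at most $e$ nodes is sequentially Cohen--Macaulay, of dimension $e+1$ and depth $\lfloor e/2\rfloor+2$. We find its associated primes and the nilpotency order of its nilradical. We also show that the top degrees of its minimal generators and relations grow quadratically with $e$. Marked points are allowed throughout.
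\end{abstract}

\maketitle

\section{Introduction}

\subsection{General background}

Kresch \cite{kre} attaches a Chow ring to every smooth Artin stack stratified by quotient stacks. A basic example is the stack $\M_0^{\le e}$ of connected nodal curves of genus $0$ with at most $e$ nodes. Fulghesu \cite{fulg} studied its rational Chow ring for $e\le3$, and for $e=3$ he gave $10$ generators and a list of $11$ relations. His method adds one stratum at a time. It requires that the top Chern class of each normal bundle is not a zero divisor, and this fails at five nodes. The integral ring for $e=1$ was computed in \cite{EF}. Oesinghaus \cite{oes} expressed the Chow rings of stacks of chains of rational curves through quasi-symmetric polynomials.

The most general results are those of Bae and Schmitt \cite{BS1,BS2}. They give additive generators, all linear relations and a product rule for the rational Chow ring of the stack $\M_{0,n}$ of $n$-pointed nodal curves of genus $0$, and hence for every $\M_{0,n}^{\le e}$. They also observed that the list of relations in \cite{fulg} is incomplete. Their description goes degree by degree and is infinite, and they ask whether such rings are finitely generated.

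For $\M_{0,n}^{\le e}$, finite generation is the easy part. Our subject is how large a presentation has to be, and what kind of ring it presents.

\subsection{Description of contents}

We work with $A=A^*(\M_{0,n}^{\le e})\otimes\Q$ for all $e\ge1$ and $n\ge0$. For $n=0$ the results are the following.

\smallskip
{\bf Structure of the ring} (Theorem \ref{structure}). Let $I_s$ be the ideal of classes supported on curves in which at least $s$ components carry three or more nodes. Then $I_s/I_{s+1}$ is a Cohen--Macaulay module of dimension $e+1-s$ for $0\le s\le\lfloor (e-1)/2\rfloor$. Hence
$$
\dim A=e+1,\qquad \depth A=\lfloor e/2\rfloor+2 .
$$
The associated primes are the kernels of the restrictions to the strata with exactly $e$ nodes. For $e\ge3$ the least power of the nilradical that vanishes is the $\lfloor(e-1)/2\rfloor$-th. In particular $A$ is Cohen--Macaulay exactly for $e\le2$, and it injects into the product of the Chow rings of the strata exactly for $e\le4$.

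\smallskip
{\bf Generators and relations} (Theorem \ref{finthr}). We list generators of degree at most $d=\binom{e+1}2+1$, and prove that the relations among them are generated in degree at most $2d$. The order of growth is optimal: for $e\ge8$ every homogeneous presentation has a generator of degree at least $(e-1)^2/4$ and a relation of degree at least $(e-1)^2/2$. For $e=1,2,3$ the generators in \cite{fulg} have top degree $2e$, so this pattern fails for every $e\ge10$. Our bounds differ asymptotically by a factor of $2$, and we do not determine the leading constant. For the generators of $A$ as a module over a natural Noether normalization, we find the exact top degree (Proposition \ref{exactdeg}). For $e=3$ a minimal presentation has $10$ generators and $22$ relations (Example \ref{three}).

\smallskip
Section \ref{stack} contains the combinatorics of trees and three algebraic lemmas. In Section \ref{classes} we merge the strata into larger ones, to which the method of \cite{fulg} applies for any number of nodes. Section \ref{ring} contains the main proofs.

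The Cohen--Macaulay property comes from the chains of unstable components that hang off a curve. These contribute quasi-symmetric polynomials, which form a Cohen--Macaulay ring by a theorem of Garsia and Wallach \cite{GW}. The one remaining obstruction is a sign representation, and it does not occur in the Chow groups of spaces of stable rational curves. The generators of high degree come from a square-zero quotient of $A$, attached to the curves made of one central line and $e-1$ lines meeting it.

\tableofcontents

\section{Description of the stack $\M_{0,n}^{\le e}$}\label{stack}

We work over $\mathbb C$, and all Chow groups have rational coefficients. We fix $e\ge1$ and $n\ge0$. We write $\M=\M_{0,n}^{\le e}$ for the stack of connected nodal curves of genus $0$ with $n$ distinct smooth marked points and at most $e$ nodes, and we set $A=A^*(\M)$.

\subsection{Trees}

A \emph{tree} $\Gamma$ is a finite tree with $n$ numbered legs. Legs count as half-edges, and so contribute to valences. We write $E(\Gamma)$ for the set of edges and $|\Gamma|$ for their number. A \emph{contraction} $\Gamma'\to\Gamma$ is a set of edges of $\Gamma'$, together with an isomorphism to $\Gamma$ of the tree obtained by contracting them.

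\begin{defi}
A vertex is a \emph{leaf} if its valence is $1$, and is \emph{stable} if its valence is at least $3$. We denote by $\ell(\Gamma)$ the number of leaves and by $s(\Gamma)$ the number of stable vertices. A tree with $s(\Gamma)=0$ is a \emph{chain}; chains exist only for $n\le2$. An edge is \emph{stable} if both of its ends are. A tree is \emph{coarse} if it has no stable edge. Contracting all the stable edges of $\Gamma$ gives a coarse tree $\bar\Gamma$.
\end{defi}

Suppose that $s(\Gamma)\ge1$. The stable vertices cut $\Gamma$ into paths of two kinds. A \emph{bridge} joins two stable vertices. A \emph{tail} goes from a stable vertex to a leaf or to a leg. There are $\ell(\Gamma)$ tails ending in a leaf, each with at least one edge, and $n$ tails ending in a leg, possibly without edges.

Let $b(\Gamma)$ be the number of bivalent vertices on bridges. The \emph{type} of $\Gamma$ is the triple $(s(\Gamma),\ell(\Gamma),b(\Gamma))$. Chains are given the type $(0,0,0)$, and types are ordered lexicographically.

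The \emph{core} $K$ of $\Gamma$ is obtained by replacing each tail with a leg. The legs that come from leaves are left unnumbered, so $\aut K$ may permute them. A core has no leaves, and all its legs are at stable vertices. We write $\Gamma=K(\lambda)$, where $\lambda$ lists the numbers of edges of the tails.

\begin{lemma}\label{contract}
Contract one edge of a tree $\Gamma$.
\begin{enumerate}
\item[(a)] The pair \textup{(}number of leaves, number of bivalent vertices\textup{)} is unchanged if the edge is stable, and decreases lexicographically otherwise.
\item[(b)] The type does not increase. If it is unchanged and $s(\Gamma)\ge1$, then the contraction shortens a tail and leaves the core unchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
Vertices of valences $a\le a'$ merge into one of valence $a+a'-2$. If $a\ge3$, then $s$ drops and the pair in (a) is unchanged. If $a=1$ and $a'\ne2$, then $\ell$ drops and $s$ does not increase. In the remaining cases one end is bivalent. Then $s$ and $\ell$ are unchanged and one bivalent vertex disappears. When $s(\Gamma)\ge1$, that vertex lies on a bridge or on a tail.
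\end{proof}

\begin{lemma}\label{sigma}
Set
$$
\sigma=\min\bigl\{e+1,\ \lfloor (e+n-1)/2\rfloor\bigr\}.
$$
A tree with at most $e$ edges has at most $\sigma$ stable vertices. For $1\le s\le\sigma$ there is a tree with exactly $e$ edges and $s$ stable vertices.
\end{lemma}

\begin{proof}
The sum of $(\text{valence}-2)$ over all vertices is $n-2$. So $s-\ell\le n-2$ when $s\ge1$. Together with $s+\ell\le e+1$, this gives $s\le\sigma$. Conversely, attach $e+1-s$ leaves and $n$ legs to a path with $s$ vertices. Since $e+1-s+n\ge s+2$, this can be done so that the $s$ vertices become stable.
\end{proof}

\subsection{Strata}\label{strata}

For a vertex $v$, let $\M_{0,v}$ be the stack of nodal curves of genus $0$ marked by the half-edges at $v$. Let
$$
\xi_\Gamma:\M_\Gamma=\prod_v\M_{0,v}\longrightarrow\M_{0,n}
$$
be the gluing map \cite{BS1}. It is finite and unramified. Its fiber over a curve with dual tree $\Gamma'$ is the set of contractions $\Gamma'\to\Gamma$. For a half-edge $h$, let $t_h=-\psi_h$ be the first Chern class of the tangent line at the marking $h$. The normal bundle of $\xi_\Gamma$ is a sum of line bundles with classes
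$$
w_\eps=t_h+t_{h'},\qquad \eps=\{h,h'\}\in E(\Gamma).
$$

Let $\M^\circ_\Gamma\subset\M_\Gamma$ be the locus where all the factors are smooth curves. The stratum of curves with dual tree $\Gamma$ is $[\M^\circ_\Gamma/\aut\Gamma]$. Put $S_\Gamma=A^*(\M_\Gamma^\circ)$.

A leaf contributes to $\M^\circ_\Gamma$ a factor $\mathrm B(\mathbb G_a\rtimes\mathbb G_m)$, a bivalent vertex a factor $\mathrm B\mathbb G_m$, and a stable vertex an open subset of an affine space. So $S_\Gamma$ is the quotient of $\Q[t_h]$ by the relations $t_h=0$ at stable vertices and $t_h+t_{h'}=0$ at bivalent ones. The only exception is the tree $\bullet$ without half-edges, for which $S_\bullet=A^*(\mathrm{BPGL}_2)=\Q[c_2(\mathfrak{sl}_2)]$. In all cases $S_\Gamma$ is a polynomial ring in $|\Gamma|+1-s(\Gamma)$ variables.

In terms of the variables $x_i$ of successive unstable vertices, the classes $w_\eps$ along a tail are $x_1,x_2-x_1,\dots,x_k-x_{k-1}$. Along a bridge they are the same, with $x_k=0$. Therefore, if $s(\Gamma)\ge1$,
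\begin{equation}\label{bridge}
S_\Gamma=\Q[w_\eps:\eps\in E(\Gamma)]\Big/\Bigl(\,\sum_{\eps\in\beta}w_\eps:\ \beta\text{ a bridge}\Bigr).
\end{equation}

\subsection{Algebraic lemmas}

Graded algebras have $\Q$ in degree $0$. Depth and local cohomology $H^i$ refer to the ideal of elements of positive degree. The depth and dimension of a finite module do not change under restriction of scalars to a graded algebra over which it is still finite. For these notions we refer to \cite{BH}.

For a sequence $\alpha=(\alpha_1,\dots,\alpha_k)$ of positive integers, of \emph{length} $k\ge0$, set
$$
M_\alpha=\sum_{1\le i_1<\dots<i_k\le N}x_{i_1}^{\alpha_1}\cdots x_{i_k}^{\alpha_k}.
$$
The $M_\alpha$ of length at most $N$ form a basis of the ring $Q_N$ of quasi-symmetric polynomials. Those of length at least $k$ span an ideal. Setting $x_{k+1}=\dots=x_N=0$ identifies the $k$-th quotient of this filtration with $x_1\cdots x_k\,\Q[x_1,\dots,x_k]$.

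Garsia and Wallach \cite{GW} proved that $Q_N$ is a free module over the symmetric polynomials in $x_1,\dots,x_N$. So $Q_N$ is Cohen--Macaulay of dimension $N$.

Fix $c,\ell\ge0$. Let $Q=Q_{c+2}$, and let $Q^+$ be its ideal of elements of positive degree. Put
$$
T=Q^{\otimes n}\otimes(Q^+)^{\otimes\ell}.
$$
Let $T^{>c}$ be the span of the tensor products of $M_\alpha$'s of total length greater than $c$, and let $T_{\ell,c}=T/T^{>c}$. The symmetric group $\Sigma_\ell$ permutes the last $\ell$ factors.

\begin{lemma}\label{tails}
Let $V$ be a finite-dimensional representation of a subgroup $G\subset\Sigma_\ell$. Suppose that $n\ge1$, or that $(V\otimes\sgn)^G=0$. Then $(V\otimes T_{\ell,c})^G$ is zero or Cohen--Macaulay of dimension $c$ over $(Q^{\otimes(n+\ell)})^G$.
\end{lemma}

\begin{proof}
Filter $T$ by total length. The $k$-th quotient is a finite module, and is a direct sum of shifted polynomial rings in $k$ variables. Hence $\dim T_{\ell,c}\le c$, and $H^i(T^{>c})=0$ for $i\le c$. It follows that $H^i(T_{\ell,c})=H^i(T)$ for $i<c$.

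We have $H^i(Q)=0$ for $i\le c+1$. In the same range, the sequence $0\to Q^+\to Q\to\Q\to0$ gives $H^1(Q^+)=\Q$ and $H^i(Q^+)=0$ for $i\ne1$.

The local cohomology of $T$ is computed by the tensor product of the \v Cech complexes of the factors, on which $\Sigma_\ell$ acts with the Koszul signs. If $n\ge1$, the K\"unneth formula gives $H^i(T)=0$ for $i<c$. If $n=0$, the only group with $i<c$ that can be nonzero is $H^\ell(T)=H^1(Q^+)^{\otimes\ell}$. This is the sign representation, because each factor is a line in odd cohomological degree. In both cases
$$
H^i\bigl((V\otimes T_{\ell,c})^G\bigr)=\bigl(V\otimes H^i(T)\bigr)^G=0\qquad\text{for }i<c. \qedhere
$$
\end{proof}

The next two lemmas give lower bounds for presentations. A graded algebra $B$ has a \emph{minimal generator} of degree $D$ if $B^+/(B^+)^2$ is nonzero in degree $D$.

\begin{lemma}\label{squarezero}
Let $\Lambda$ be a graded polynomial ring in $m$ variables. Let $W$ be a finite free graded $\Lambda$-module generated in positive degrees, with a basis element of degree $D$. Give $\Lambda\oplus W$ the ring structure with $W^2=0$. Let $B\subset\Lambda\oplus W$ be a graded subalgebra which surjects onto $\Lambda$ and contains $fW$ for some nonzero $f\in\Lambda$. Then $B$ has a minimal generator of degree at least $D$, and needs at least $m+\rk W$ generators.
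\end{lemma}

\begin{proof}
Lift the variables of $\Lambda$ to homogeneous elements $g_1,\dots,g_m$ of $B$, and put $L=B\cap W$. Then $B=\Q[g_1,\dots,g_m]\oplus L$, and $L$ is a $\Lambda$-submodule of $W$ of the same rank as $W$. Since $L^2=0$,
$$
B^+/(B^+)^2=\langle g_1,\dots,g_m\rangle\oplus L/\Lambda^+L .
$$
The last summand has dimension at least $\rk W$. The elements of $W$ of degree less than $D$ generate a submodule of smaller rank, which cannot contain $L$. So $L/\Lambda^+L$ is nonzero in some degree at least $D$.
\end{proof}

\begin{lemma}\label{reldeg}
Let $B$ be a graded algebra with a minimal generator of degree $D$. Suppose that $B$ is finite over a subalgebra generated in degrees less than $D$. Then every homogeneous presentation of $B$ has a relation of degree at least $2D$.
\end{lemma}

\begin{proof}
There is a graded surjection $B\to\Q[u]/(u^2)$ with $\deg u=D$. Lift the images of the generators to homogeneous elements of $\Q[u]$. The lifts satisfy every relation of degree less than $2D$. If there were no other relations, we would get a surjection $B\to\Q[u]$ which maps the subalgebra to $\Q$. This contradicts finiteness.
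\end{proof}

\section{Fundamental classes on $\M_{0,n}^{\le e}$}\label{classes}

\subsection{Strata classes and the Mumford class}

For a class $y$ on $\M_\Gamma$, let $[\Gamma,y]\in A$ be the restriction of $\xi_{\Gamma*}y$ to $\M$. It is zero if $|\Gamma|>e$. Let
$$
\gamma_j=\sum_{|\Gamma|=j}\frac{[\Gamma,1]}{|\aut\Gamma|}
$$
be the class of the locus of curves with at least $j$ nodes, and put $\gamma(u)=\sum_j\gamma_ju^j$. For $a\in A$ and $|\Gamma|\le e$, write $a|_\Gamma\in S_\Gamma$ for the pullback of $a$ to $\M^\circ_\Gamma$.

We need two cases of the excess intersection formula for gluing maps \cite[Section 3]{BS1}:
\begin{align}
[\Gamma,y]\big|_{\Gamma'}&=\sum_{\Gamma'\to\Gamma}\ y|_{\Gamma'}\prod_{\eps\in E(\Gamma)}w_\eps,\label{restr}\\
\gamma(u)\cdot[\Gamma,y]&=\sum_{\Gamma'\to\Gamma}\frac{u^{|\Gamma'|-|\Gamma|}}{|\aut(\Gamma'/\Gamma)|}\Bigl[\Gamma',\ y\prod_{\eps\in E(\Gamma)}(1+uw_\eps)\Bigr].\label{mult}
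\end{align}
In \eqref{restr} the tree $\Gamma'$ is fixed. In \eqref{mult} the sum is over all contractions onto $\Gamma$, up to isomorphism over $\Gamma$. In both, $y$ is pulled back along the contraction.

To see \eqref{mult}, note that $\gamma_j$ is pushed forward from the stack of curves with a chosen set of $j$ nodes. Over $\M_\Gamma$, each chosen node is either a new node or an edge $\eps$ of $\Gamma$. In the second case it contributes the excess class $w_\eps$. In the same way
$$
\gamma(u)|_\Gamma=\prod_{\eps\in E(\Gamma)}(1+uw_\eps).
$$

On $\M_{0,v}$, let $D(I|J)$ be the sum of the boundary divisors that separate the markings in $I$ from those in $J$. Then, for distinct markings,
\begin{equation}\label{divrel}
\begin{gathered}
t_1+t_2=-D(1|2),\qquad t_1=-D(1|23),\\
D(12|34)=D(13|24).
\end{gathered}
\end{equation}
The first relation is proved on $\M_{0,2}$ in \cite[Section 2.1]{BS2}. It pulls back along the smooth map that forgets markings without stabilizing. The other two follow by applying the first to $(t_1+t_2)+(t_1+t_3)-(t_2+t_3)$ and to $(t_1+t_3)+(t_2+t_4)-(t_1+t_2)-(t_3+t_4)$. The last one is the WDVV relation.

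Let $\kappa\in A^2$ be the pullback of the Mumford class $\kappa_2=\pi_*(c_1(\omega_\pi)^3)$ of $\M_0$, which is defined for any number of nodes in \cite{BS1}. Its restrictions to chains are computed in \cite[Section 3.3]{fulg}. First, $S_\bullet=\Q[\kappa]$. Next, let $\Gamma\ne\bullet$ be a chain with $k$ edges. A maximal torus of automorphisms of the curve fixes one smooth point at each end. If $a,a'$ are the tangent weights at these points, then $\kappa|_\Gamma=-a^2-a'^2$ and $a+a'=-\sum w_i$. Setting $z=a-a'$, we get
\begin{equation}\label{chainring}
S_\Gamma=\Q[w_1,\dots,w_k,z],\qquad \kappa|_\Gamma=-\tfrac12\bigl(z^2+(w_1+\dots+w_k)^2\bigr).
\end{equation}

\subsection{Restriction of classes to coarse strata}

Let $\Theta$ be a coarse tree with at most $e$ edges. Let $\Mb_\Theta$ be the product of the spaces of stable curves $\Mb_{0,v}$ over the stable vertices of $\Theta$. Its Chow ring is the tensor product of the Chow rings of the factors, and is spanned by the classes of closed boundary strata \cite{keel}. The linear relations among these classes are spanned by the WDVV relations inserted at a vertex of a stratum \cite[Theorem 7.3]{KM}; see also \cite{BS2}.

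Let $Y_\Theta\subset\xi_\Theta^{-1}(\M)$ be the open substack where the curves at the stable vertices are stable and the other curves are smooth. In the factor $\Mb_\Theta$, the bound on the number of nodes removes the strata of codimension greater than $e-|\Theta|$. Hence
$$
B_\Theta:=A^*(Y_\Theta)=\bigoplus_{j=0}^{e-|\Theta|}A^j(\Mb_\Theta)\otimes S_\Theta .
$$
Let $\rho_\Theta:A\to B_\Theta^{\aut\Theta}$ be the pullback, and put $\eta_\Theta=\prod_{\eps\in E(\Theta)}w_\eps\in B_\Theta$.

The proof of the next result is the argument of \cite{AB}, \cite[Lemma 4.4]{VV} and \cite{fulg}, applied to larger strata.

\begin{propos}\label{coarse}
Let $\Theta$ run over the coarse trees with at most $e$ edges.
\begin{enumerate}
\item[(a)] The class $\eta_\Theta$ is not a zero divisor in $B_\Theta$, and
$$\rho_\Theta[\Theta,y]=\eta_\Theta\sum_{g\in\aut\Theta}g\bigl(y|_{Y_\Theta}\bigr).$$
\item[(b)] The ring $A$ has a finite filtration by ideals whose quotients are the modules $B_\Theta^{\aut\Theta}$, with degrees raised by $|\Theta|$. For each $\Theta$, choose classes $y$ on $\M_\Theta$ whose restrictions give a basis of the coinvariants $(B_\Theta)_{\aut\Theta}$. Then the classes $[\Theta,y]$ form a basis of $A$.
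\item[(c)] The map $(\rho_\Theta):A\to\prod_\Theta B_\Theta$ is injective.
\end{enumerate}
\end{propos}

\begin{proof}
Every edge of $\Theta$ has an unstable end. So the component of $\eta_\Theta$ with $j=0$ is a nonzero element of the domain $S_\Theta$. Looking at components with the lowest $j$, we see that $\eta_\Theta$ is not a zero divisor.

Number the coarse trees $\Theta_1,\Theta_2,\dots$ so that the pair in Lemma \ref{contract}(a) is weakly increasing. Let $Z_i\subset\M$ be the locus of curves whose dual tree $\Gamma$ has $\bar\Gamma\cong\Theta_i$. By that lemma, $U_i=Z_1\cup\dots\cup Z_i$ is stable under generization, hence open.

Suppose that a tree $\Gamma$ occurring in $U_i$ contracts to $\Theta_i$. By the same lemma only stable edges are contracted. All of them are, since $\Theta_i$ is coarse. Thus $\xi_{\Theta_i}^{-1}(U_i)=Y_{\Theta_i}$, and $\aut\Theta_i$ acts simply transitively on the nonempty fibers over $U_i$.

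The map $[Y_{\Theta_i}/\aut\Theta_i]\to U_i$ is therefore finite and unramified, with at most one point in each geometric fiber. So it is a closed embedding with image $Z_i$. Its normal bundle has top Chern class $\eta_{\Theta_i}$.

The self-intersection formula now gives (a). It also shows that the excision sequence
$$
0\to A^{*-|\Theta_i|}(Z_i)\to A^*(U_i)\to A^*(U_{i-1})\to0
$$
is exact on the left, and that a class on $U_i$ which vanishes on $U_{i-1}$ and on $Z_i$ is zero. This gives (c) by induction. The kernels of the maps $A\to A^*(U_i)$ form the filtration in (b). The statement on bases follows, because $[\Theta_i,y]$ restricts on $U_i$ to the pushforward of $y|_{Y_{\Theta_i}}$.
\end{proof}

\subsection{Module generators}

Let $R$ be the polynomial ring on the symbols $\kappa,\gamma_1,\dots,\gamma_e$, so that $A$ is a graded $R$-algebra. Put
$$
d=\binom{e+1}{2}+1 .
$$
For each tree $\Gamma$ with $k\le e$ edges, number the edges. If $\Gamma\neq\bullet$ is a chain, also choose a half-edge $h$. Consider the classes
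\begin{equation}\label{gens}
\begin{aligned}
&[\Gamma,\,w_1^{a_1}\cdots w_k^{a_k}]&&\text{for all }\Gamma,\\
&[\Gamma,\,t_h\,w_1^{a_1}\cdots w_k^{a_k}]&&\text{for all chains }\Gamma\ne\bullet,
\end{aligned}
\end{equation}
where $0\le a_i<i$. Those in the first line have degree at most $d-1$, and those in the second have degree at most $d$.

\begin{propos}\label{module}
Each $S_\Gamma$ with $|\Gamma|\le e$ is a finite $R$-module. The classes \eqref{gens} generate $A$ as an $R$-module, and their module of relations is generated in degrees at most $d+1$.
\end{propos}

\begin{proof}
The monomials $w_1^{a_1}\cdots w_k^{a_k}$ with $a_i<i$ form a basis of $\Q[w_1,\dots,w_k]$ over the symmetric polynomials. On a chain, $z\equiv\pm2t_h$ modulo the $w_i$. So by \eqref{bridge} and \eqref{chainring}, the monomials that appear in \eqref{gens} generate $S_\Gamma$ over $R$.

Filter $A$ by the ideals of classes supported on curves with at least $k$ nodes. By excision, the $k$-th quotient is a quotient of $\bigoplus_{|\Gamma|=k}S_\Gamma$. Hence the classes \eqref{gens} generate $A$.

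For the relations, let $\gamma_j$ act on $\Q[w_1,\dots,w_e]$ as the $j$-th elementary symmetric polynomial. There are two cases.
\begin{itemize}
\item If $s(\Gamma)\ge1$ or $\Gamma=\bullet$, then $S_\Gamma$ is the quotient of $\Q[w_1,\dots,w_e,\kappa]$ by an ideal generated in degrees at most $2$. This ring is free over $R$, with a basis in degrees at most $\binom e2$.
\item Otherwise $S_\Gamma$ is the quotient of $\Q[w_1,\dots,w_e,z]$ by linear forms, with $\kappa$ acting as in \eqref{chainring}. This ring is free over $R$, with a basis in degrees at most $\binom e2+1$.
\end{itemize}
In both cases $\operatorname{Tor}^R_1(S_\Gamma,\Q)$ vanishes above degree $\binom e2+2$.

Refine the filtration of Proposition \ref{coarse}(b) by the index $j$. Each quotient is then a direct summand of a sum of copies of some $S_\Theta$, with degrees raised by $|\Theta|+j\le e$. So $\operatorname{Tor}_1^R(A,\Q)$ vanishes above degree $\binom e2+2+e=d+1$. Since the generators have degree at most $d$, the claim follows.
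\end{proof}

\section{The Chow ring of $\M_{0,n}^{\le e}$}\label{ring}

The curves whose dual tree has at least $s$ stable vertices form a closed substack, by Lemma \ref{contract}(b). Let $I_s\subset A$ be the ideal of classes pushed forward from it. By Lemma \ref{sigma},
$$
A=I_0\supset I_1\supset\dots\supset I_\sigma\supset I_{\sigma+1}=0 .
$$

\subsection{The open substack of chains}

The ring $A/I_1$ is the Chow ring of the open substack of chains, and it is zero for $n\ge3$. The case $n=2$ of the next statement is essentially due to Oesinghaus \cite{oes}. We regard $Q_e$ as a subring of $\Q[w_1,\dots,w_e]$. Let $\tau$ be the involution of $Q_e[z]$ given by $w_i\mapsto w_{e+1-i}$ and $z\mapsto-z$.

\begin{propos}\label{chains}
Restriction to the chain with $e$ edges identifies $A/I_1$ with $Q_e[z]$ if $n=1,2$, and with $Q_e[z]^\tau$ if $n=0$. In each case $A/I_1$ is a free $R$-module.
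\end{propos}

\begin{proof}
Let $\Gamma_k$ be the chain with $k$ edges. For $n=1,2$, the element $z$ of \eqref{chainring} is the restriction of the global class $2t_1+\gamma_1$, where $t_1$ refers to the first leg. By excision, $A/I_1$ is spanned by the classes
$$
(2t_1+\gamma_1)^i\cdot[\Gamma_k,\,w_1^{\alpha_1-1}\cdots w_k^{\alpha_k-1}],\qquad i\ge0,\ k\le e,\ \alpha_j\ge1 .
$$
By \eqref{restr} they restrict on $\Gamma_e$ to the elements $z^iM_\alpha$, which form a basis of $Q_e[z]$. The same formula shows that restriction to $\Gamma_k$ is given by $w_{k+1}=\dots=w_e=0$.

For $n=0$, pull back to the chains with two markings. This maps $A/I_1$ to $Q_e[z]^\tau$, because $\tau$ is induced by exchanging the markings. By excision, $A/I_1$ is spanned by the powers of $\kappa$ and the classes $[\Gamma_k,f]$ with $1\le k\le e$. Here $f$ runs over a basis of the elements of $S_{\Gamma_k}$ invariant under reversal.

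The pullback of $\kappa^i$ restricts to $(-z^2/2)^i$ on $\Gamma_0$. The pullback of $[\Gamma_k,f]$ vanishes on shorter chains, and restricts to $2fw_1\cdots w_k$ on $\Gamma_k$. So these elements give a basis of each quotient of the filtration of $Q_e[z]^\tau$ by length. The map is therefore bijective.

By \cite{GW} and \eqref{chainring}, $Q_e[z]$ is free over $R$. So is its graded direct summand $Q_e[z]^\tau$.
\end{proof}

\subsection{Curves with a stable component}

Fix a type $\theta=(s,\ell,b)$ with $s\ge1$ which occurs in $\M$, and put $c=e+1-s-b$. By Lemma \ref{contract}(b), the curves of type at least $\theta$ form a closed substack. Let $F_{\ge\theta}$ be the ideal of classes pushed forward from it, and define $F_{>\theta}$ in the same way. These ideals refine the filtration of $I_1$ by the $I_s$. By excision and \eqref{bridge}, $F_{\ge\theta}$ is spanned by the classes $[\Gamma,f]$, where $\Gamma$ has type at least $\theta$ and $f$ is a polynomial in the $w_\eps$.

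Let $K$ be a coarse core with $\ell$ unnumbered legs and $b$ bivalent vertices. We define $\Mb_K$ and $S_K$ as for any tree, so $S_K$ is a polynomial ring in $b$ variables. Put
$$
V_K=A^{s-s(K)}(\Mb_K),\qquad C_K=V_K\otimes S_K\otimes T_{\ell,c}.
$$
Let $\gamma(u)$ act on $C_K$ by multiplying $S_K$ by $\prod_{\eps\in E(K)}(1+uw_\eps)$, and multiplying each tensor factor of $T_{\ell,c}$ by $\prod_i(1+ux_i)$. This action commutes with $\aut K$.

\begin{propos}\label{graded}
Up to a shift of degrees in each summand, there is an isomorphism of $\Q[\gamma_1,\dots,\gamma_e]$-modules
$$
\bigoplus_K\,(C_K)_{\aut K}\ \cong\ F_{\ge\theta}/F_{>\theta},
$$
where $K$ runs over the isomorphism classes of such cores.
\end{propos}

\begin{proof}
{\it Step 1: if $\Gamma$ has type $\theta$ and $f\in\Q[w_\eps]$ vanishes in $S_\Gamma$, then $[\Gamma,f]\in F_{>\theta}$.}
By \eqref{bridge} it is enough to write the sum of the $w_\eps$ along a bridge as a combination of boundary divisors of $\M_\Gamma$ of higher type. This sum consists of a term $t_h+t_{h'}$ for each bivalent vertex of the bridge, and a term $t_h$ for each of its two stable ends.

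By \eqref{divrel}, a term of the first kind is $-D(h|h')$, and this divisor raises $b$. A term of the second kind is $-D(h|h'h'')$, where $h',h''$ are two other half-edges at the same vertex. In each divisor of this sum the side of $h',h''$ is stable. The side of $h$ is either stable, which raises $s$, or a new bivalent vertex on the bridge, which raises $b$.

\smallskip
{\it Step 2: definition of the map.}
Let $\lambda$ be a list of tail lengths with sum $|\lambda|\le c$, and put $\Theta=K(\lambda)$. Then $\Mb_\Theta=\Mb_K$. By \eqref{bridge}, $S_\Theta$ is the polynomial ring over $S_K$ in the classes $w_\eps$ of the tails. On a tail with $k$ edges, numbered from the stable vertex, we let $M_\alpha$ correspond to $w_1^{\alpha_1-1}\cdots w_k^{\alpha_k-1}$. This identifies
\begin{equation}\label{CK}
C_K=\bigoplus_{|\lambda|\le c}V_K\otimes S_{K(\lambda)}
\end{equation}
as vector spaces.

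A boundary stratum of $\Mb_K$ of codimension $s-s(K)$ is a contraction $\Gamma\to\Theta$ of stable edges, with $\Gamma$ of type $\theta$. For a polynomial $f$ in the classes $w_\eps$ of $\Theta$, we send the class of this stratum tensored with $f$ to $[\Gamma,f]$.

This respects the relations in $V_K$, because the WDVV relations hold on the stacks $\M_{0,v}$ by \eqref{divrel}. It respects the relations in $S_\Theta$ modulo $F_{>\theta}$, by Step 1. It is invariant under $\aut K$. So the map is well defined.

\smallskip
{\it Step 3: bijectivity.}
Every tree of type $\theta$ with at most $e$ edges occurs in Step 2, since it has $s+b-1+|\lambda|$ edges. A stable edge is a bridge, so its class $w_\eps$ can be set to zero by Step 1. Hence the map is surjective.

The stabilizer of $\lambda$ in $\aut K$ is $\aut K(\lambda)$. So by \eqref{CK}, the direct sum of the sources over all types $\theta$ is
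$$
\bigoplus_{\Theta}\ \bigoplus_{j\le e-|\Theta|}\bigl(A^j(\Mb_\Theta)\otimes S_\Theta\bigr)_{\aut\Theta},
$$
where $\Theta$ runs over the coarse trees that are not chains.

The class $[\Gamma,f]$ of Step 2 has the form $[\Theta,y]$. The restriction $y|_{Y_\Theta}$ is the class of the stratum tensored with $f$, plus terms with larger $j$. By Proposition \ref{coarse}(b), the classes $[\Gamma,f]$ attached to a basis of the direct sum are therefore linearly independent in $A$. By surjectivity and descending induction on the type, those of type greater than $\theta$ span $F_{>\theta}$. Hence the map is injective.

\smallskip
{\it Step 4: linearity.}
Apply \eqref{mult} to $[\Gamma,f]$. By Lemma \ref{contract}(b), only the trees $\Gamma'$ obtained by inserting edges into tails survive modulo $F_{>\theta}$. They have no automorphisms over $\Gamma$. A tail with $k$ edges has $k+1$ gaps, counting both ends, and any number of edges can be inserted in each gap. By Step 1, the factors $1+uw_\eps$ of the stable edges can be dropped.

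On the other hand, $M_\alpha\prod_i(1+ux_i)$ is the sum over all ways of raising some entries of $\alpha$ by $1$ and inserting any number of entries $1$ in each of the $k+1$ gaps. Each raise and each insertion carries a factor $u$. Raising an entry corresponds to multiplying by $w_\eps$, and an inserted $1$ corresponds to a new edge. So the two actions agree.
\end{proof}

\begin{propos}\label{CM}
For every $s\ge0$, the module $I_s/I_{s+1}$ is zero or Cohen--Macaulay of dimension $e+1-s$.
\end{propos}

\begin{proof}
For $s=0$ this is Proposition \ref{chains}. For $s\ge1$ it suffices to treat each $(C_K)_{\aut K}$, since the property is stable under extensions.

Let $G\subset\aut K$ be the subgroup that permutes the unnumbered legs at each vertex and fixes everything else. It acts trivially on $S_K$. So $(C_K)_{\aut K}$ is a direct summand of
$$
C_K^G=S_K\otimes(V_K\otimes T_{\ell,c})^G .
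$$
This module is finite over $\Q[\gamma_1,\dots,\gamma_e]$. Indeed, $C_K$ is filtered by copies of the rings $S_{K(\lambda)}$, which are finite by \eqref{bridge}. If Lemma \ref{tails} applies, then $C_K^G$ is zero or Cohen--Macaulay of dimension $b+c=e+1-s$, and we are done.

It remains to check that $(V_K\otimes\sgn)^G=0$ when $n=0$. The argument is a familiar one; compare \cite{CF}. The space $V_K$ is spanned by boundary strata. The tree of such a stratum is a core, and it has a vertex with at most one edge. This vertex is stable, so it carries at least two legs. Their transposition lies in $G$ and fixes the stratum. Hence the projector onto the sign representation kills every stratum class.
\end{proof}

\subsection{Depth, primes and nilpotents}

For $|\Gamma|\le e$, let $\p_\Gamma$ be the kernel of the restriction $A\to S_\Gamma$. It is a prime ideal. By Proposition \ref{module},
$$
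\dim A/\p_\Gamma=|\Gamma|+1-s(\Gamma).
$$
The restriction to $\Gamma$ is the component $j=0$ of $\rho_{\bar\Gamma}$, so $\p_\Gamma=\p_{\bar\Gamma}$.

A module is \emph{sequentially Cohen--Macaulay} if it has a finite increasing filtration whose quotients are Cohen--Macaulay of strictly increasing dimensions \cite[III.2]{sta}. Part (b) below is in the spirit of Duflot's theorem on equivariant cohomology \cite{duf}.

\begin{theorem}\label{structure}
Let $e\ge1$, $n\ge0$ and $\sigma=\min\{e+1,\lfloor(e+n-1)/2\rfloor\}$.
\begin{enumerate}
\item[(a)] The module $I_s/I_{s+1}$ is nonzero and Cohen--Macaulay of dimension $e+1-s$ for $1\le s\le\sigma$, and also for $s=0$ if $n\le2$. Otherwise it is zero. So $A$ is sequentially Cohen--Macaulay, and
$$\depth A=e+1-\sigma .$$
Its dimension is $e+1$ if $n\le2$, and $e$ if $n\ge3$.
\item[(b)] The associated primes of $A$ are the $\p_\Gamma$ with $|\Gamma|=e$. We have $\p_\Gamma=\p_{\Gamma'}$ if and only if $\bar\Gamma\cong\bar\Gamma'$. Such a prime is minimal if and only if $\Gamma$ is coarse.
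\item[(c)] The nilradical $\nil$ is the kernel of the restriction to all the strata. If $\sigma\le1$, it is zero. If $\sigma\ge2$, then $\nil^\sigma=0$ and $\nil^{\sigma-1}\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\it Associated primes.}
Let $|\Gamma|=e$ and $\Theta=\bar\Gamma$. Then $\xi_\Gamma^{-1}(\M)=\M^\circ_\Gamma$, so $\p_\Gamma$ annihilates $[\Gamma,1]$ by the projection formula.

Let $\zeta\in A^{e-|\Theta|}(\Mb_\Theta)$ be the sum of the translates under $\aut\Theta$ of the stratum defined by $\Gamma$. It is the class of a nonzero effective cycle on a projective variety, so $\zeta\ne0$. By Proposition \ref{coarse}(a),
$$
\rho_\Theta\bigl(a\cdot[\Gamma,1]\bigr)=\zeta\otimes\Bigl(a|_\Gamma\prod_{\eps\in E(\Theta)}w_\eps\Bigr),
$$
and this is nonzero for $a\notin\p_\Gamma$. So $\p_\Gamma$ is the annihilator of $[\Gamma,1]$, and it is an associated prime.

Conversely, an associated prime $\p$ of $A$ is associated to some $I_s/I_{s+1}$. By Proposition \ref{CM}, $\dim A/\p=e+1-s$. Filter $I_s/I_{s+1}$ by the number of nodes. By excision, the pieces are quotients of sums of rings $S_\Gamma$ with $s(\Gamma)=s$. So $\p$ contains $\p_\Gamma$ for such a tree. Comparing dimensions gives $|\Gamma|=e$ and $\p=\p_\Gamma$.

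\smallskip
{\it Proof of} (a).
By Lemma \ref{sigma}, and by using the chain with $e$ edges when $n\le2$, there is an associated prime of dimension $e+1-s$ for each $s$ listed. By Proposition \ref{CM} it can only be associated to $I_s/I_{s+1}$, so this module is nonzero. The depth of $A$ is at least the least depth of these quotients, and at most the least dimension of an associated prime. Both numbers equal $e+1-\sigma$.

\smallskip
{\it End of the proof of} (b).
Let $\Theta,\Theta'$ be coarse, with $\p_{\Theta'}\subset\p_\Theta$. Since $[\Theta,1]\notin\p_\Theta$, formula \eqref{restr} shows that $\Theta'$ contracts to $\Theta$. So distinct coarse trees give distinct primes, and $\p_\Theta$ is minimal when $|\Theta|=e$.

Now let $|\Gamma|=e$ with $\Gamma$ not coarse. Then $\Theta=\bar\Gamma$ has a stable vertex and fewer than $e$ edges. Let $\Theta'$ be obtained by attaching a leaf to this vertex. Take a curve $C$ with dual tree $\Theta$ and a maximal torus $\mathbb T$ of its automorphism group, so that $S_\Theta=A^*(\mathrm B\mathbb T)$. Blow up $C\times\mathbb A^1$ at $(p,0)$, where $p$ is a general point of the chosen stable component.

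Since $\mathbb T$ fixes $p$, this family defines a map $\mathrm B\mathbb T\times\mathbb A^1\to\M$. The restrictions $A\to A^*(\mathrm B\mathbb T)$ at $0$ and at $1$ coincide, and the one at $0$ factors through $S_{\Theta'}$. So $\p_{\Theta'}\subset\p_\Theta$. The inclusion is strict for dimension reasons.

\smallskip
{\it Proof of} (c).
By (b), $\nil$ is the intersection of all the $\p_\Gamma$. So each $\rho_\Theta$ maps $\nil$ into the part of $B_\Theta$ with $j\ge1$. For $1\le j\le e-|\Theta|$, a stratum of codimension $j$ in $\Mb_\Theta$ gives a tree with at most $e$ edges and at least $j+1$ stable vertices. Hence the part with $j\ge\max\{\sigma,1\}$ is zero. Proposition \ref{coarse}(c) gives $\nil^{\max\{\sigma,1\}}=0$.

Suppose that $\sigma\ge2$. Let $\Theta$ have one central vertex, carrying the $n$ legs and joined to $m=e+1-\sigma$ leaves. Then $m+n-3\ge\sigma-1$. Let $\delta$ be a symmetric ample class on $\Mb_{0,m+n}$. Pull it back to $\M_\Theta$ by stabilization, and put $y=[\Theta,\delta]$.

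The class $\delta$ is nilpotent and the rings $S_\Gamma$ are domains, so $y\in\nil$ by \eqref{restr}. On the other hand $\rho_\Theta(y)=m!\,\eta_\Theta\delta$. We have $\delta^{\sigma-1}\ne0$ in $B_\Theta$, because $\sigma-1=e-|\Theta|\le\dim\Mb_\Theta$. As $\eta_\Theta$ is not a zero divisor, $y^{\sigma-1}\ne0$.
\end{proof}

\begin{oss}
For $n=0$ we have $\sigma=\lfloor(e-1)/2\rfloor$, which gives the statements in the Introduction. For $e=5$, let $\Gamma$ be the tree with two adjacent trivalent vertices and four leaves. It is observed in \cite{fulg} that the normal bundle of this stratum has vanishing top Chern class. The proof above shows that $[\Gamma,1]$ is a nonzero class whose annihilator is the only embedded prime of $A$. By \eqref{restr} it vanishes on every stratum.
\end{oss}

\subsection{Generators and relations}

For $n\le2$, Propositions \ref{module} and \ref{chains} show that $R$ is a Noether normalization of $A$. We first look at $A$ as an $R$-module when $n=0$.

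\begin{propos}\label{exactdeg}
Let $n=0$ and $e\ge2$. The largest degree of a minimal generator of the $R$-module $A$ is $\binom{e+1}2+1$ if $e\equiv2\pmod4$, and $\binom{e+1}2$ otherwise.
\end{propos}

\begin{proof}
Since $A/I_1$ is free, $A\cong A/I_1\oplus I_1$ as an $R$-module. As in Proposition \ref{module}, $I_1$ is generated by classes in the first line of \eqref{gens}. These have degree at most $\binom{e+1}2$.

By Proposition \ref{chains} and Molien's formula, the Hilbert series $h(q)$ of $A/I_1$ satisfies
\begin{equation}\label{hilb}
2h(q)=\sum_{k=0}^e\left(\frac{q^k}{(1-q)^{k+1}}+\frac{q^k}{(1-q)^{\lceil k/2\rceil}(1+q)^{\lfloor k/2\rfloor+1}}\right).
\end{equation}
The top degree of a basis of $A/I_1$ is $\binom{e+1}2+2+\deg h$, where $\deg h$ is the degree as a rational function. Expand $2h=c_1q^{-1}+c_2q^{-2}+\cdots$ at infinity. Then
\begin{align*}
c_1&=\sum_{k=0}^e\bigl((-1)^{k+1}+(-1)^{\lceil k/2\rceil}\bigr),\\
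c_2&=\sum_{k=0}^e(-1)^{k+1}(k+1)-\sum_{i=0}^{\lfloor e/2\rfloor}(-1)^i .
\end{align*}
So $c_1=-2$ if $e\equiv2\pmod 4$, and $c_1=0$ otherwise. The first sum in $c_2$ has absolute value $\lfloor e/2\rfloor+1\ge2$, and the second is $0$ or $1$. Hence $c_2\ne0$. Thus $\deg h$ is $-1$ if $e\equiv2\pmod4$, and $-2$ otherwise.
\end{proof}

\begin{exm}\label{three}
Let $n=0$ and $e=3$. Formula \eqref{hilb} gives
$$
h(q)=\frac{1+2q^4+2q^5+q^6}{(1-q)(1-q^2)^2(1-q^3)} .
$$
The ideal $I_1$ is generated by the class $\gamma_3'$ of the stratum with one trivalent vertex. This stratum has Chow ring $\Q[t_1,t_2,t_3]^{\Sigma_3}$, and $\kappa$ restricts there to $-\sum t_i^2$ \cite{fulg}. Hence
$$
A\cong R\oplus R(-4)^2\oplus R(-5)^2\oplus R(-6)\oplus\frac{R}{(\kappa+\gamma_1^2-2\gamma_2)}\,\gamma_3' .
$$
The resulting Hilbert series is the one found in \cite{BS2}.

So $A$ is generated by $\kappa,\gamma_1,\gamma_2,\gamma_3$ and six classes $y_1=\gamma_3',y_2,\dots,y_6$, of degrees $3,4,4,5,5,6$. One relation is $(\kappa+\gamma_1^2-2\gamma_2)y_1=0$. The other $21$ write each product $y_iy_j$ as an $R$-linear combination of $1,y_1,\dots,y_6$. Among them is $y_1^2=\gamma_3y_1$, and the rest have degree at least $7$.

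No relation has a linear term, so the $10$ generators are minimal. Modulo $R^+$, the $21$ relations become the distinct monomials $y_iy_j$, and the first relation becomes zero. The first relation is also the only one of degree at most $5$. So none of the $22$ relations is redundant.
\end{exm}

\begin{theorem}\label{finthr}
Let $e\ge1$, $n\ge0$ and $d=\binom{e+1}2+1$.
\begin{enumerate}
\item[(a)] The $\Q$-algebra $A^*(\M_{0,n}^{\le e})$ is generated by $\kappa,\gamma_1,\dots,\gamma_e$ and the classes \eqref{gens}, all of degree at most $d$. The ideal of relations among them is generated in degrees at most $2d$.
\item[(b)] Let $e\ge8$ and $N=e+n-1$. Every homogeneous presentation of this algebra has a generator of degree at least $(e-1)^2/4$, a relation of degree at least $(e-1)^2/2$, and at least $2^{N-1}-\binom N2+e-2$ generators.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Proposition \ref{module}, the classes \eqref{gens} generate $A$ over $R$. One of them is the unit. So the $R$-algebra $A$ is defined by the relation that says this, by their $R$-linear relations, and by the relations that write the product of two of them as an $R$-linear combination of them. These have degree at most $\max\{d+1,2d\}=2d$.

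(b) Let $\Theta$ have one central vertex, carrying the $n$ legs and joined to $m=e-1$ leaves. Since $e-|\Theta|=1$, we have $B_\Theta^{\aut\Theta}=\Lambda\oplus W$ with $W^2=0$, where
$$
\Lambda=\Q[t_1,\dots,t_m]^{\Sigma_m},\qquad W=\bigl(A^1(\Mb_{0,N})\otimes\Q[t_1,\dots,t_m]\bigr)^{\Sigma_m}.
$$
The $\Lambda$-module $W$ is a graded direct summand of a free module, so it is free. Its rank is $\dim A^1(\Mb_{0,N})=2^{N-1}-\binom N2-1$ \cite{keel}.

Put $B=\rho_\Theta(A)$. It surjects onto $\Lambda$, because $\gamma_1,\dots,\gamma_m$ map to the elementary symmetric polynomials modulo $W$. By Proposition \ref{coarse}(a) it contains $\eta_\Theta W=t_1\cdots t_mW$. So Lemma \ref{squarezero} applies, and it gives the bound on the number of generators.

Let $j=\lfloor(m-1)/2\rfloor$, so that $3\le j<m/2$. For each set of $j$ leaves, consider the boundary divisor of $\Mb_{0,N}$ that separates these $j$ markings from the others. These divisors are distinct, and have at least three markings on each side. All such divisors are exceptional in Kapranov's description of $\Mb_{0,N}$ as an iterated blow-up of $\mathbb P^{N-3}$ \cite[Section 4.3]{kap}. So they are linearly independent.

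Therefore $A^1(\Mb_{0,N})$ contains the permutation representation of $\Sigma_m$ on $\Sigma_m/(\Sigma_j\times\Sigma_{m-j})$. It follows that $W$ has the direct summand $\Q[t_1,\dots,t_m]^{\Sigma_j\times\Sigma_{m-j}}$, with degrees raised by $1$. Modulo $\Lambda^+$ this ring is the Chow ring of the Grassmannian $\mathrm{Gr}(j,m)$, whose top degree is $j(m-j)$. So $W$ has a basis element of degree
$$
j(m-j)+1\ \ge\ m^2/4 .
$$

By Lemma \ref{squarezero}, $B$ has a minimal generator of some degree $D\ge(e-1)^2/4$. So does $A$, since $A$ surjects onto $B$. Finally $D>e$, and $A$ is finite over $R$, which is generated in degrees at most $e$. Lemma \ref{reldeg} gives a relation of degree at least $2D$.
\end{proof}

\end{document}
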